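\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PF}{\mathcal{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\nn}{\mathbf{n}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\lcm}{lcm}

\title{Sampled flow primitives and the optimal approximation of\\ Perron-Frobenius and Koopman operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Perron-Frobenius (PF) and Koopman operators are usually computed for one sampling time $\tau$, and at considerable cost. It is therefore attractive to assemble the operators of a sum of vector fields from stored operators of its terms. A recent formula does this with local error $\mathcal O(\tau^3)$. This paper determines the best accuracy of any product of the stored operators and their inverses, and of any convex combination of such products. The answer is arithmetic. Over $n$ sampling intervals the optimal errors have order $\tau^{\nu}$ and $\tau^{2\nu}$ respectively, where $\nu$ is the least positive integer that does not divide $n$. An explicit exponent is also found for weighted sums, which covers changes of parameters. For each fixed order the rates are attained with asymptotically as few operator applications as the Lie-Trotter product, and they cannot be improved even for incompressible flows in three dimensions. In particular, a splitting method of order $p$ with coefficients in $\frac1n\ZZ$ exists if and only if $\lcm(1,\dots,p)$ divides $n$.
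\end{abstract}

\section{Introduction}

The PF and Koopman operators give a linear description of the way a nonlinear flow transports densities and observables \cite{lasota}. They are widely used to study mixing in fluids and to design controllers. In most applications they are estimated from pairs of states a fixed time $\tau$ apart, and the estimate has to be repeated when the model changes. One would prefer to store the operators of a few primitive flows and to build other operators from this library.

Tallapragada \cite{tall} proposed such a construction. If $\PF_1^\tau$ and $\PF_2^\tau$ belong to the vector fields $g$ and $h$, then the PF operator of $g+h$ is
\begin{equation}\label{eq:source}
\PF^\tau=\tfrac12\left(\PF_1^\tau\PF_2^\tau+\PF_2^\tau\PF_1^\tau\right)+\mathcal O(\tau^3),
\end{equation}
and the same holds for Koopman operators. Better accuracy over longer horizons was left as a problem for future work. Repeating \eqref{eq:source} up to a time $T=n\tau$ costs $4n$ operator applications and gives error $\mathcal O(\tau^2)$. The formula has two valuable properties. It needs no sampling time other than $\tau$, and it maps probability densities to probability densities.

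This paper finds the best accuracy of products and convex combinations of products, both of which keep these two properties. Backward steps of length $\tau$ are allowed, since without them the order cannot exceed two \cite{sheng}. Let $\nu$ be the least positive integer that does not divide $n$. It is shown that the optimal error at time $T$ has order
\[
\tau^{\nu}\ \text{ for a single product},\qquad \tau^{2\nu}\ \text{ for a convex combination of products}.
\]
The error $\tau^2$ above thus becomes $\tau^4$ for every $n$, $\tau^6$ for even $n$, $\tau^{10}$ when $12$ divides $n$, and so on. Each of these rates is reached with $2n+o(n)$ applications. The lower bounds hold for products of any length, even if they are fitted to the vector fields. The upper and lower bounds agree up to a factor $\nu^{\mathcal O(\nu)}$, which identifies the optimal error for all $n$ simultaneously.

The results also apply to changes of parameters. They are proved for weighted sums of any number of vector fields, with an explicit exponent $\nu$ that depends on the weights. A single library then serves a whole grid of parameter values.

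Splitting has a long history, surveyed in \cite{bcm}, and the average in \eqref{eq:source} goes back to Strang \cite{strang}. When arbitrary real times are available, every order can be reached \cite{suzuki,yoshida}, and accuracy $\varepsilon$ costs only a power of $\log(1/\varepsilon)$ factors \cite{murota}. High-order splitting of Koopman semigroups is treated in \cite{banjara}. These high-order methods need the primitives at times that a sampled library does not contain. The closest earlier work is that of Sornborger and Stewart \cite{ss} on methods with integer coefficients. For their family of compositions they proved that orders $2,3,4,5$ force $n$ to be a multiple of $2,6,6,30$. They found methods of order three with $n=6$ and of order four with $n=12$, and their searches suggested that the true constraints are stronger. That some $n$ works for each order follows from their recursion, and from Lazard's inversion of the Baker-Campbell-Hausdorff (BCH) formula \cite{lazard,ct}. The admissible $n$ do not appear to have been determined. Here they are found for all orders; the moduli for orders four and five are $12$ and $60$.

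Several tools below are borrowed. The integral expansion of words is due to Magnus \cite{magnus}. Hofst\"atter \cite{hof} used $p$-adic estimates for the related problem of the denominators of the BCH series. That averaging can square an error is an idea of Campbell and Hastings \cite{campbell,hastings}, applied to product formulas with real times by Cho, Berry and Hsieh \cite{cbh}. The corrections used in Section~\ref{sec:horizon} resemble those of processed integrators \cite{bcm}, and the length count in Theorem~\ref{thm:cost} uses an argument of Bass and Guivarc'h \cite{bass,guivarch}. The new contributions are the exact exponent $\nu$ and the matching error bounds.

\section{Sampled operators and infinitesimal generators}\label{sec:setup}

Let $f_1,\dots,f_d$ be smooth complete vector fields on a manifold with a smooth volume. Consider the system
\begin{equation}\label{eq:sum}
\dot x=f(x)=u_1f_1(x)+\dots+u_df_d(x),\qquad |u_i|\le1,
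\end{equation}
whose flow $\Phi_t$ is also assumed complete. The PF operators $\PF_i^t$ of $f_i$ are isometries of $L^1$, with generator $\rho\mapsto-\nabla\cdot(\rho f_i)$. The Koopman operators $\K_i^t$ are isometries of $L^\infty$, with generator $\theta\mapsto f_i\cdot\nabla\theta$. The two cases are treated together. The operators are written $U_i^t$, their generators $B_i$, and the appropriate norm $\|\cdot\|$. The operators $U^t$ of \eqref{eq:sum} have generator $B=\sum u_iB_i$.

Fix a sampling time $0<\tau\le1$ and a horizon $T=n\tau$, with $n$ a positive integer. Throughout,
\[
\nn=(n_1,\dots,n_d)=nu
\]
is assumed to be an integer vector with at least two nonzero entries. The regularity of a smooth density or observable $\psi$ is measured by
\[
M_j=\sup_{0\le s\le T}\ \max_{i_1,\dots,i_j}\|B_{i_1}\cdots B_{i_j}U^s\psi\| .
\]
These numbers are finite when $\psi$ has compact support. The data are said to be of \emph{class} $\Lambda$ if $M_j\le(2j)^{\Lambda j}$ for all $j\ge1$. This is a Gevrey condition.

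\begin{defn}
A \emph{word} $w$ is a finite product of letters $a_1^{\pm1},\dots,a_d^{\pm1}$. The operator $w(U)$ is obtained by replacing $a_i^{\pm1}$ with $U_i^{\pm\tau}$. A \emph{positive rule} is a finite convex combination $Q=\sum_wp_w\,w$ of words.
\end{defn}

In the PF case a word gives the PF operator of a diffeomorphism, and a positive rule preserves positivity and mass. The backward operators require no new trajectories, because they can be estimated from the same pairs of states with the roles exchanged.

Words are expanded as formal series in noncommuting variables $X_1,\dots,X_d$ by putting $a_i=e^{X_i}$. The target is
\[
E=e^{nH}=\exp(n_1X_1+\dots+n_dX_d),\qquad H=\sum_iu_iX_i .
\]
The part of degree $j$ of a series $S$ is $S_{(j)}$, and $\|S_{(j)}\|_1$ is the sum of the absolute values of its coefficients. Substituting $B_i$ for $X_i$ gives the differential operator $S_{(j)}(B)$. The notation $S\equiv_qS'$ means that $S$ and $S'$ agree in all degrees up to $q$. A rule $Q$ has \emph{order} $p$ if $Q\equiv_pE$.

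A \emph{terminal segment} of a word is what remains after an initial piece is deleted. It may begin with a fractional letter $e^{\pm sX_i}$, $0\le s\le1$. The following form of Taylor's formula shows that order $p$ gives error $\mathcal O(\tau^{p+1})$ for fixed $\nn$.

\begin{lemma}\label{lem:taylor}
Let $w$ have length $L$ and let $\zeta$ be a smooth function. Then, with $S$ ranging over the terminal segments of $w$,
\[
\Big\|w(U)\zeta-\sum_{j\le m}\tau^jw_{(j)}(B)\zeta\Big\|
\le L\,\tau^{m+1}\max_S\|S_{(m)}\|_1\ \max_{i_0,\dots,i_m}\|B_{i_0}\cdots B_{i_m}\zeta\| .
\]
\end{lemma}
\begin{proof}
Cut the word at $s\in[0,L]$. Let $W(s)$ be the operator of the initial piece and $S(s)$ the terminal segment. Inside a letter $a_i^{\pm1}$ one has $W'=\pm\tau WB_i$ and $S_{(j)}'=\mp X_iS_{(j-1)}$. Hence, pointwise on the manifold,
\[
\frac{d}{ds}\,W\sum_{j\le m}\tau^jS_{(j)}(B)\zeta=\pm\tau^{m+1}\,WB_iS_{(m)}(B)\zeta .
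\]
Integrate over $[0,L]$ and use that $W(s)$ is an isometry.
\end{proof}

\section{Exponentials and integrality}

A \emph{bracket} $b$ is an iterated Lie bracket of the $X_i$, of any shape, and $|b|$ is its degree. Three standard facts are used \cite[Chapters 1, 3 and 5]{reutenauer}.
\begin{enumerate}
\item[(F1)] Exponentials of Lie series form a group. For such a series, the product of the coefficients of two monomials is the sum of the coefficients of their shuffles.
\item[(F2)] The Lyndon brackets form a basis of the Lie polynomials, with at most $d^j$ elements of degree $j$. A Lie polynomial with integer coefficients has integer coordinates in this basis.
\item[(F3)] Let $\pi$ be the linear map that sends a monomial to the corresponding left-normed bracket. Then $\pi Z=jZ$ for every homogeneous Lie polynomial $Z$ of degree $j$.
\end{enumerate}
Let $G_q$ be the group in (F1), truncated above degree $q$, and let $\Gamma_q\subset G_q$ consist of the words. Each bracket has a commutator word, defined by $c_{X_i}=a_i$ and $c_{[b,b']}=c_bc_{b'}c_b^{-1}c_{b'}^{-1}$. By induction, $c_b$ has length at most $4^{|b|}$ and $\log c_b=b+\text{terms of higher degree}$. Real powers are $c_b^t=\exp(t\log c_b)$.

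\subsection{The best order for a sum of vector fields}

Put $Y_i=a_i-1$, so that $X_i=\log(1+Y_i)$. Every series can be rewritten in the $Y_i$, and its lowest nonconstant part has the same coefficients in both sets of variables. Since $a_i^{-1}=\sum_k(-Y_i)^k$, every word has integer $Y$-coefficients. The question is how far this holds for $E$.

\begin{defn}\label{def:nu}
For a prime $\ell$, let $v\le v'$ be the two smallest of the $\ell$-adic valuations of $n_1,\dots,n_d$, counted with multiplicity. Put
\[
\nu_\ell=\ell^{\,v}\big(\ell+(\ell-1)(v'-v)\big),\qquad \nu=\nu(\nn)=\min_\ell\nu_\ell .
\]
\end{defn}

Clearly $\nu_\ell\ge\ell$, so $\nu\ge2$. If all $n_i$ equal $n$, then $\nu_\ell=\ell^{v+1}$ and $\nu$ is the least positive integer that does not divide $n$. In general every prime below $\nu$ divides the product of any two nonzero entries of $\nn$. Chebyshev's estimate for the product of primes therefore gives $\nu=\mathcal O(\log(2n))$.

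\begin{lemma}\label{lem:arith}
The $Y$-coefficients of $E$ in degrees below $\nu$ are integers. After the vector fields are relabelled, there are $\alpha,\beta\ge1$ with $\alpha+\beta=\nu$ such that the coefficient $\kappa(E)$ of $Y_2^\alpha Y_1^\beta$ is at distance at least $1/\nu!$ from $\ZZ$.
\end{lemma}
\begin{proof}
Fix a prime $\ell$ with valuation $\val$, and truncate above degree $\nu_\ell$. Choose the labels so that $\val n_1=v$ and $\val n_2=v'$. Put
\[
\delta=v'-v,\qquad \lambda=\frac1{\ell-1},\qquad \sigma=\lambda\ell^{-v},\qquad\text{so that}\quad\sigma\nu_\ell=1+\delta+\lambda .
\]
A term of degree $m$ with rational coefficient $c$ is given the weight $\val c+\sigma m$. The weight of a series is the least weight of its terms. The weight of a product is at least the sum of the weights of the factors.

We have $E=\exp\sum Z_i$ with $Z_i=n_i\log(1+Y_i)$. If $\val j=k$, then the term $\pm n_iY_i^j/j$ of $Z_i$ has weight at least
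\begin{equation}\label{eq:weight}
\val n_i-k+\lambda\ell^{k-v}\ \ge\ \val n_i-v+\lambda .
\end{equation}
This uses $\lambda\ell^m\ge\lambda+m$, which holds for all integers $m$ and is strict for $m<0$. So \eqref{eq:weight} is strict when $j<\ell^v$. Thus $Z_1$ has weight at least $\lambda$, and the other $Z_i$ have weight at least $\delta+\lambda$.

Legendre's formula gives $\val k!\le(k-1)\lambda$. A term $Z_{i_1}\cdots Z_{i_k}/k!$ with some index different from $1$ therefore has weight at least $\delta+\lambda$. The remaining terms sum to $(1+Y_1)^{n_1}$, which has integer coefficients. Hence a coefficient of $E$ of degree $m\le\nu_\ell$ has valuation at least $\min\{0,-1+\sigma(\nu_\ell-m)\}$. As valuations are integers, this is at least $0$ for $m<\nu_\ell$ and at least $-1$ for $m=\nu_\ell$. The first claim follows.

Now take $\alpha=\ell^v$ and $\beta=\nu_\ell-\alpha=(\delta+1)(\ell-1)\alpha$. The monomial $Y_2^\alpha Y_1^\beta$ arises only from the terms $Z_2^iZ_1^k/(i+k)!$. If $i\ge2$, each factor $Z_2$ supplies a power of $Y_2$ below $\ell^v$. Then \eqref{eq:weight} is strict, and the contribution has valuation greater than $-1$. The terms with $i=1$ contribute $\pm n_2/\alpha$ times the coefficient of $Y_1^\beta$ in
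\[
F=\frac{e^{Z_1}-1}{Z_1}=\frac{D}{\log(1+D)},\qquad D=(1+Y_1)^{n_1}-1 .
\]
Since $(1+Y_1)^{n_1}\equiv(1+Y_1^\alpha)^{n_1/\alpha}$ modulo $\ell$, the series $D$ is a unit times $Y_1^\alpha$, which has weight $\lambda$, plus terms of greater weight. In $1/F=\sum_{j\ge1}(-D)^{j-1}/j$ the $j$th term has weight at least $(j-1)\lambda-\val j$. This is positive unless $j=1$ or $j=\ell$. So, up to nonconstant terms of positive weight,
\[
1/F=1-G,\qquad F=\sum_{k\ge0}G^k,\qquad G=c\,Y_1^{(\ell-1)\alpha}/\ell,
\]
where $\val c=0$ and $G$ has weight zero. The term $G^{\delta+1}$ has degree $\beta$ and valuation $-(\delta+1)=-\sigma\beta$. Terms of degree $\beta$ with positive weight have larger valuation. As $\val(n_2/\alpha)=\delta$, it follows that $\val\kappa(E)=-1$.

Finally choose $\ell$ with $\nu_\ell=\nu$. By the first part of the proof, every prime occurs at most once in the denominator of $\kappa(E)$, and primes above $\nu$ do not occur. The denominator therefore divides $\nu!$, and it is not $1$.
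\end{proof}

The next lemma rounds an element of $G_q$ to a word, one degree at a time.

\begin{lemma}\label{lem:round}
For each $g\in G_q$ there is a random element
\begin{equation}\label{eq:R}
R=\prod_{b\ \mathrm{Lyndon},\ |b|\le q}c_b^{t_b},\qquad |t_b|<1,\qquad \mathbb E\,t_b=0,
\end{equation}
such that $Rg\in\Gamma_q$ for every outcome. The number of outcomes is bounded in terms of $d$ and $q$. For $g=E$, in the truncated algebra,
\begin{equation}\label{eq:mean}
R\equiv_{\nu-1}1,\qquad \mathbb E\,R\equiv_{2\nu-1}1 .
\end{equation}
\end{lemma}
\begin{proof}
Suppose $R^{(j)}g=g_j\gamma_j$ with $\gamma_j\in\Gamma_q$ and $g_j\equiv_{j-1}1$. For $j=1$ take $R^{(1)}=\gamma_1=1$. The part of degree $j$ of $g_j$ is a Lie polynomial $\sum s_bb$ in the Lyndon basis. Choose $k_b\in\{\lfloor s_b\rfloor,\lceil s_b\rceil\}$ at random with conditional mean $s_b$, and put $t_b=k_b-s_b$. Define
\[
R^{(j+1)}=\Big(\prod_{|b|=j}c_b^{t_b}\Big)R^{(j)},\qquad \gamma_{j+1}=\Big(\prod_{|b|=j}c_b^{k_b}\Big)\gamma_j .
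\]
Then $g_{j+1}=R^{(j+1)}g\gamma_{j+1}^{-1}\equiv_j1$. Take $R=R^{(q+1)}$.

Let $g=E$ and $j<\nu$, and suppose $R^{(j)}=1$. By Lemma~\ref{lem:arith}, $g_j=E\gamma_j^{-1}$ has integer $Y$-coefficients in degree $j$. By (F2) the $s_b$ are integers, so $t_b=0$. Thus only brackets with $|b|\ge\nu$ occur in $R$. Consequently $R\equiv_{2\nu-1}1+\sum t_b\log c_b$, which gives \eqref{eq:mean}.
\end{proof}

\begin{theorem}\label{thm:order}
A word of order $p$ exists if and only if $p<\nu$. A positive rule of order $p$ exists if and only if $p<2\nu$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:round} to $E$ with $q=2\nu-1$. Each outcome of $RE$ is a word of order $\nu-1$, and the mean of these words has order $2\nu-1$.

Conversely, let $\kappa(S)$ be the coefficient of $Y_2^\alpha Y_1^\beta$ in $S$. It is a linear function of the terms of $S$ of degree at most $\nu$. It is an integer for a word and is not an integer for $E$, so no word has order $\nu$. By (F1), on words and on $E$ the function $(\kappa(S)-\kappa(E))^2$ agrees with one linear function of the terms of degree at most $2\nu$. A rule $\sum p_ww$ of order $2\nu$ would therefore satisfy $\sum p_w(\kappa(w)-\kappa(E))^2=0$. This is impossible for convex weights.
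\end{proof}

Taking all $n_i=n$ and replacing $X_i$ by $X_i/n$ gives a statement about ordinary splitting methods.

\begin{corollary}\label{cor:lcm}
Let $d\ge2$. A splitting method of order $p$ for $\exp(X_1+\dots+X_d)$ with all coefficients in $\frac1n\ZZ$ exists if and only if $\lcm(1,\dots,p)$ divides $n$. A convex combination of such products of order $p$ exists if and only if $\lcm(1,\dots,\lfloor p/2\rfloor)$ divides $n$.
\end{corollary}

Positivity is essential here. Truncating the $Y$-expansion of $E$ gives a signed combination of words of any desired order.

\subsection{Approximation of the operators over a fixed horizon}\label{sec:horizon}

Theorem~\ref{thm:order} concerns fixed $\nn$. For fixed $T$ the vector $\nn$ grows as $\tau\to0$, and the error constants have to be controlled. The construction follows $e^{kH}$, $k=0,\dots,n$, by rounded words. The next lemma bounds the words that lead from one rounding to the next. In this subsection $C$ denotes constants that depend only on $d$.

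\begin{lemma}\label{lem:short}
Let $q\ge2$. Let $R$ and $R'$ be products as in \eqref{eq:R}, and suppose $g=Re^HR'^{-1}\in\Gamma_q$. Then $g$ is represented by a word of length at most $q^{Cq}$ whose terminal segments satisfy $\|S_{(j)}\|_1\le q^{Cj}$ for $j\le q$. Also $\|R_{(j)}\|_1\le q^{Cj}$.
\end{lemma}
\begin{proof}
\emph{A norm.} For a homogeneous Lie polynomial $Z$, let $|Z|$ be the minimum of $\sum|z_b|$ over all representations $Z=\sum z_bb$ by brackets. In general put $|Z|_r=\sum_{j\le q}r^j|Z_{(j)}|$. Then $|[Z,Z']|_r\le|Z|_r|Z'|_r$. Since $\|b\|_1\le2^{|b|-1}$, the submultiplicative norm $\|S\|_{r/2}=\sum_{j\le q}(r/2)^j\|S_{(j)}\|_1$ satisfies
\begin{equation}\label{eq:expnorm}
\|e^Z\|_{r/2}\le e^{|Z|_r}.
\end{equation}
There are absolute constants $\varepsilon_0,C_0$ such that, whenever the norms of the arguments sum to at most $\varepsilon_0$,
\begin{align}
\Big|\log(e^{Z_1}\cdots e^{Z_m})-\sum Z_k\Big|_r&\le C_0\Big(\sum|Z_k|_r\Big)^2,\label{eq:bch1}\\
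\big|\log(e^Ze^{Z'}e^{-Z}e^{-Z'})-[Z,Z']\big|_r&\le C_0|Z|_r|Z'|_r\big(|Z|_r+|Z'|_r\big).\label{eq:bch2}
\end{align}
Indeed, the expansion of the logarithm of a product of exponentials is majorized by $-\log(2-e^{z})$, where $z$ is the sum of the norms of the exponents, and (F3) turns its monomials into brackets. In \eqref{eq:bch2} every remaining term has degree at least three and contains both arguments.

\emph{Commutator words.} Let $r_0=c_0/q$ with $c_0$ a small absolute constant. Induction with \eqref{eq:bch2} gives $|\log c_b|_{r_0}\le r_0^{j}(1+\frac1{2q})^{j-1}\le2r_0^j$ for $j=|b|\le q$. Hence for $r\le r_0$,
\begin{equation}\label{eq:cb}
|\log c_b|_r\le2r^j,\qquad |\log c_b-b|_r\le2r^{j+1}/r_0 .
\end{equation}

\emph{Integer representations.} There is $K=K(d)\ge10d$ such that every Lie polynomial $Z$ of degree $j$ with integer coefficients can be written as
\begin{equation}\label{eq:intrep}
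Z=\sum m_bb,\qquad m_b\in\ZZ,\qquad \sum|m_b|\le|Z|+K^j .
\end{equation}
To see this, round an optimal real representation toward zero. There are at most $(4d)^j$ brackets of degree $j$, so the remainder $Z'$ is an integer Lie polynomial with $\|Z'\|_1\le(8d)^j$. By (F2) and the Jacobi identity, $Z'=\pi N$ for an integer polynomial $N$ of degree $j$. Let $N'$ be the coefficientwise integer part of $N/j$. By (F3), the integer polynomial
\[
N-jN'+\pi N'=(j-\pi)(N/j-N')+Z'/j
\]
is also mapped by $\pi$ to $Z'$. Its $1$-norm is at most $(j+2^{j-1})d^j+(8d)^j$. This proves \eqref{eq:intrep}.

\emph{Construction.} Take $r=\varepsilon/q^2$ with $\varepsilon=\varepsilon(d)$ small. By \eqref{eq:cb}, the norms of the logarithms of the factors of $R$ sum to at most $4dr$, and the same holds for $R'$. Since $|H|_r\le dr$, \eqref{eq:bch1} gives $|\log g|_r\le Kr$.

Start from $g_1=g$. Given $g_j\in\Gamma_q$ with $g_j\equiv_{j-1}1$, its part of degree $j$ is an integer Lie polynomial. Write it as in \eqref{eq:intrep}, and put $y_j=\prod c_b^{m_b}$ and $g_{j+1}=y_j^{-1}g_j$. Then $g_{j+1}\equiv_j1$. Let $\eta_j=|\log g_j|_r$ and $\mu_j=r^j\sum|m_b|$. If $\eta_j\le2Kr$, then $\mu_j\le\eta_j+(Kr)^j\le3Kr$. Removing the part of degree $j$ does not increase $|\log g_j|_r$. So \eqref{eq:bch1} and \eqref{eq:cb} give
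\[
\eta_{j+1}\le\eta_j+2\mu_jr/r_0+C_0(8Kr)^2\le\eta_j+Kr/q
\]
when $\varepsilon$ is small. By induction $\eta_j\le2Kr$ and $\mu_j\le3Kr$ for all $j\le q$. The word $y_1\cdots y_q$ represents $g$. Its length is at most $\sum_j4^jr^{-j}\mu_j\le q^{Cq}$.

\emph{Terminal segments.} A terminal segment of $c_b^{\pm1}$ consists of one fractional letter and at most $3|b|$ complete commutator words or their inverses, by induction on $b$. A terminal segment of $y_1\cdots y_q$ is thus a product of exponentials whose exponents have total norm at most $r+6qr+2\sum\mu_j\le1$. By \eqref{eq:expnorm}, $\|S_{(j)}\|_1\le e\,(2/r)^j\le q^{Cj}$ for $j\ge1$. The same argument applies to $R$.
\end{proof}

\begin{theorem}\label{thm:upper}
Let $2\le q\le2\nu$. There is a positive rule $Q$, depending only on $n$, $u$ and $q$, such that for all data
\[
\|Q(U)\psi-U^T\psi\|\le q^{Cq}\,(M_q+TM_{q+1})\,\tau^q .
\]
Its words have length at most $nq^{Cq}$. If $q\le\nu$, then $Q$ can be a single word.
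\end{theorem}
\begin{proof}
Put $R_0=1$. For $1\le k\le n$ let $R_k$ be given by Lemma~\ref{lem:round} for $e^{kH}\in G_q$. Fix one outcome for each $k<n$, and leave $R_n$ random. The element
\[
R_ke^HR_{k-1}^{-1}=\big(R_ke^{kH}\big)\big(R_{k-1}e^{(k-1)H}\big)^{-1}
\]
lies in $\Gamma_q$. Let $w_k$ be its word from Lemma~\ref{lem:short}, and let $w=w_n\cdots w_1$.

For a series $S$ write $\widehat S=\sum_{j\le q}\tau^jS_{(j)}(B)$, and put $\psi_k=\widehat R_kU^{k\tau}\psi$. With $\zeta=U^{(k-1)\tau}\psi$,
\[
w_k(U)\psi_{k-1}-\psi_k=w_k(U)\widehat R_{k-1}\zeta-\widehat R_kU^\tau\zeta .
\]
In the first term, apply Lemma~\ref{lem:taylor} with $m=q-j$ to the part of degree $j$ of $\widehat R_{k-1}\zeta$. In the second, apply the part of degree $j$ of $\widehat R_k$ to
\[
U^\tau\zeta=\sum_{i\le m}\frac{(\tau B)^i}{i!}\zeta+\tau^{m+1}\int_0^1\frac{(1-s)^m}{m!}B^{m+1}U^{s\tau}\zeta\,ds,\qquad m=q-j .
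\]
The polynomial parts cancel because $w_kR_{k-1}\equiv_qR_ke^H$. Every remainder involves exactly $q+1$ generators applied to some $U^s\psi$ with $0\le s\le T$. Lemma~\ref{lem:short} therefore gives $\|w_k(U)\psi_{k-1}-\psi_k\|\le q^{Cq}M_{q+1}\tau^{q+1}$. Words act as isometries, so these $n$ errors add:
\[
\|w(U)\psi-\widehat R_nU^T\psi\|\le q^{Cq}\,TM_{q+1}\,\tau^q .
\]
If $q\le\nu$, then \eqref{eq:mean} shows that $\widehat R_n-1$ has only terms of degree $q$. Hence $\|(\widehat R_n-1)U^T\psi\|\le q^{Cq}M_q\tau^q$, and any outcome of $w$ will do. If $q\le2\nu$, the same holds for $\mathbb E\widehat R_n-1$, and we take $Q=\mathbb E\,w$.
\end{proof}

For a fixed order, almost all the extra length can be removed by rounding less often. A word whose linear term is correct has length at least $\sum|n_i|$, so the leading term of the following count is optimal.

\begin{theorem}\label{thm:cost}
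Let $2\le q\le2\nu$ and $T\le T_0$. There is a positive rule with error $\mathcal O\big(\tau^q\max_{q\le j\le2q+1}M_j\big)$ that can be evaluated with
\[
\sum_i|n_i|+\mathcal O\big(n^{1-1/(4q)}\big)
\]
applications of the operators $U_i^{\pm\tau}$. It is a single word if $q\le\nu$. The constants depend only on $d$, $q$ and $T_0$.
\end{theorem}
\begin{proof}
Work in $G_{2q}$, and put $m=\lceil\sqrt n\,\rceil$ and $\lambda=\lceil m^{1-1/(2q)}\rceil$. Divide the $n$ steps into at most $m$ blocks of at most $m$ steps, and round only at the ends of the blocks. A block of $h$ steps gives an element $g=Re^{hH}R'^{-1}\in\Gamma_{2q}$, where $R$ and $R'$ have bounded coefficients. The part of degree $j$ of $g-e^{hH}$ is $\mathcal O(m^{j-1})$.

Consider the staircase word $s=s_h\cdots s_1$, where $s_k=\prod_ia_i^{\lfloor ku_i\rfloor-\lfloor(k-1)u_i\rfloor}$. Its length is at most $h\sum|u_i|+d$. Let $D_k=\exp\sum_i(\lfloor ku_i\rfloor-ku_i)X_i$. Then $D_k^{-1}s_kD_{k-1}=e^H+\varepsilon_k$, where $\varepsilon_k$ has bounded coefficients and no terms of degree below two. Expanding $s=D_h(e^H+\varepsilon_h)\cdots(e^H+\varepsilon_1)$ shows that the part of degree $j$ of $s-e^{hH}$ is also $\mathcal O(m^{j-1})$. Therefore $gs^{-1}=1+(g-s)s^{-1}$ has parts of size $\mathcal O(m^{j-1})=\mathcal O(\lambda^j)$ for $1\le j\le2q$.

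An element of $\Gamma_{2q}$ with these bounds is represented by a word of length $\mathcal O(\lambda)$. Indeed, its lowest nonconstant part is $\sum m_bb$ in the Lyndon basis, with integers $m_b=\mathcal O(\lambda^j)$ and $j=|b|$. Expansion in base $\lambda$ writes $m_b$ as a sum of $j$ products $k_1\cdots k_j$ of integers of size $\mathcal O(\lambda)$. Replacing the $j$ entries of $c_b$ by their powers $k_1,\dots,k_j$ gives a word of length $\mathcal O(\lambda)$ with lowest part $k_1\cdots k_j\,b$. Dividing by these words removes degree $j$ and preserves the bounds. Repeat this for each degree.

So $g$ is represented by a word of length $h\sum|u_i|+\mathcal O(\lambda)$. This is $\mathcal O(m)$, and so its terminal segments satisfy $\|S_{(j)}\|_1=\mathcal O(m^j)$. The proof of Theorem~\ref{thm:upper} now gives an error $\mathcal O((m\tau)^{2q+1}M_{2q+1})$ for each block. The total is $\mathcal O(\tau^qM_{2q+1})$, because $m^{2q+2}=\mathcal O(n^{q+1})$. The final rounding contributes terms of degrees $q$ to $2q$, as before. The total length is $\sum|n_i|+\mathcal O(m\lambda)$. Only the last block is random. It has boundedly many outcomes, each of length $\mathcal O(m)$, so evaluating the average adds $\mathcal O(m)$ applications.
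\end{proof}

\subsection{Optimality for incompressible flows}

Theorem~\ref{thm:order} is a statement about formal series. The same obstruction is present for actual flows and in the norms used above.

\begin{theorem}\label{thm:lower}
Let $T\le T_0$. There are constants $\Lambda_0$ and $C$, depending only on $T_0$, with the following property. For every $\nn$, in both the PF and the Koopman case, there are divergence-free polynomial vector fields on $\RR^3$ and a probability density $\psi$, of class $\Lambda_0$, such that
\[
\|w(U)\psi-U^T\psi\|\ge\nu^{-C\nu}\tau^\nu,\qquad
\|Q(U)\psi-U^T\psi\|\ge\nu^{-C\nu}\tau^{2\nu}
\]
for every word $w$ and every positive rule $Q$. The density is always the same, and the fields depend only on $T_0$ and on the monomial in Lemma~\ref{lem:arith}.
\end{theorem}
\begin{proof}
Take the labels and the numbers $\alpha,\beta$ from Lemma~\ref{lem:arith}. With $L=2T_0+3$, put
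\[
f_1=(1,0,\varphi),\qquad f_2=(0,1,0),\qquad \varphi=(x_1/L)^{\beta-1}(x_2/L)^\alpha,
\]
and $f_i=0$ for $i\ge3$. Let $\chi$ be the probability density proportional to $\exp(-1/(4-s^2))$ on $(-2,2)$, and let $\psi=\chi(x_1)\chi(x_2)\chi(x_3)$. The PF operators of $-f_i$ are the Koopman operators of $f_i$. It therefore suffices to treat the Koopman operators, in both $L^1$ and $L^\infty$.

\emph{The class.} The function $B_{i_1}\cdots B_{i_j}\K^s\psi(x)$ equals $\partial_{t_1}\cdots\partial_{t_j}\psi(\Psi(t,x))$ at $t=0$. Here $\Psi$ follows $f_{i_1},\dots,f_{i_j}$ for times $t_1,\dots,t_j$ and then $f$ for time $s$. The function vanishes unless all $|x_i|\le T_0+2$. For such $x$ and complex $|t_k|\le1/j$, one has $|\varphi|\le1$ along the trajectory, and the components of $\Psi$ are bounded by $L$. By Cauchy's estimate, a derivative of $\Psi$ in $m$ distinct variables $t_k$ is at most $Lj^m$. The derivatives of $\psi$ of order $k$ are at most $C^{k+1}k!^2$. The chain rule has one term for each of at most $j^j$ set partitions. Hence $M_j\le(Cj)^{4j}$ in both norms.

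\emph{Words.} Read $w$ from left to right as a lattice path $\gamma$ from the origin of the $(\xi,\eta)$-plane, with $a_1$ a unit step in $\xi$ and $a_2$ a unit step in $\eta$. If $\gamma$ ends at $(k_1,k_2)$, then $w(\K)\psi=\psi\circ\Psi_w$, where
\[
\Psi_w(x)=\Big(x_1+\tau k_1,\ x_2+\tau k_2,\ x_3+\tau\int_\gamma\varphi(x_1+\tau\xi,x_2+\tau\eta)\,d\xi\Big).
\]
The flow $\Phi_T$ has the same form, with $\gamma$ the segment from the origin to $(n_1,n_2)$. We claim that
\begin{equation}\label{eq:Lr}
\|\psi\circ\Psi_w-\psi\circ\Phi_T\|_{L^r}\ge\nu^{-C\nu}\tau^\nu,\qquad r=1,2,\infty .
\end{equation}
The proof uses that a translation by $s$ changes $\chi$, or $\chi\otimes\chi$, by at least $c\min(1,|s|)$ in these norms. This follows from differentiability at $s=0$ and compactness.

Suppose first that $(k_1,k_2)\ne(n_1,n_2)$. The $L^r$ norms of the two functions in $x_3$ alone are translates of a fixed multiple of $\chi\otimes\chi$, at least $\tau$ apart. The reverse triangle inequality then bounds the left side of \eqref{eq:Lr} below by $c\tau$.

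Suppose next that $(k_1,k_2)=(n_1,n_2)$. For $j\ge1$, the coefficient of $X_2^iX_1^j$ in $w$ is the iterated integral
\[
\int_\gamma\frac{\eta^i}{i!}\,\frac{(n_1-\xi)^{j-1}}{(j-1)!}\,d\xi,
\]
and likewise for $E$ along the segment. Let $\Delta_{ij}$ be the difference of the two coefficients. Taylor expansion of $\varphi$ gives $\Psi_w\circ\Phi_T^{-1}(x)=(x_1,x_2,x_3+e(x_1,x_2))$, where
\begin{equation}\label{eq:e}
e(x_1,x_2+\tau n_2)=\sum_{i=0}^\alpha\sum_{j=1}^\beta(-1)^{j-1}\tau^{i+j}\Delta_{ij}\,\partial_1^{j-1}\partial_2^i\varphi(x_1,x_2).
\end{equation}
The substitution $X=\log(1+Y)$ writes $\kappa(w)-\kappa(E)$ as a combination of these $\Delta_{ij}$, with coefficients whose absolute values sum to at most $2^\nu$. By Lemma~\ref{lem:arith}, some $|\Delta_{ij}|\ge2^{-\nu}/\nu!$. The derivatives in \eqref{eq:e} are distinct monomials with coefficients at least $L^{-\nu}$. A shift by $|\tau n_2|\le T_0$ changes the sum of the absolute values of the coefficients by a factor of at most $(1+T_0)^\nu$. So $e$ has a coefficient of size at least $\nu^{-C\nu}\tau^\nu$.

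Let $e_*$ be the maximum of $|e|$ on $[-1,1]^2$. The degree of $e$ is below $\nu$, and so by Markov's inequality each differentiation increases this maximum by a factor of at most $\nu^2$. Hence $e_*\ge\nu^{-C\nu}\tau^\nu$, and $|e|\ge e_*/2$ on a subsquare of side $1/(4\nu^2)$. On that subsquare $\chi(x_1)\chi(x_2)$ is bounded below by an absolute constant. Since $\Phi_T$ preserves volume, the left side of \eqref{eq:Lr} is at least $c\nu^{-4}\min(1,e_*/2)$. This proves \eqref{eq:Lr}.

\emph{Positive rules.} The functions $\psi_w=\psi\circ\Psi_w$ and $\psi_T=\psi\circ\Phi_T$ all have the same $L^2$ norm. Therefore
\[
\langle\psi_T-Q(\K)\psi,\ \psi_T\rangle=\frac12\sum_wp_w\|\psi_w-\psi_T\|_{L^2}^2\ge\nu^{-C\nu}\tau^{2\nu}.
\]
H\"older's inequality gives the lower bound in $L^1$ and in $L^\infty$.
\end{proof}

\begin{corollary}\label{cor:sharp}
Fix $d$, $T$ and $\Lambda\ge\Lambda_0$. Let $\mathcal E_1$ and $\mathcal E_+$ be the infima, over words and over positive rules respectively, of the worst error for data of class $\Lambda$. As $n\to\infty$, uniformly in $\nn$,
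\[
\mathcal E_1=n^{-(1+o(1))\nu},\qquad \mathcal E_+=n^{-(2+o(1))\nu}.
\]
For $f=g+h$, the smallest values of these errors over $n\le N$ are $\exp(-(1+o(1))\log^2N)$ and $\exp(-(2+o(1))\log^2N)$.
\end{corollary}
\begin{proof}
By Theorems~\ref{thm:upper} and~\ref{thm:lower}, $\mathcal E_1$ and $\mathcal E_+$ equal $\tau^\nu$ and $\tau^{2\nu}$ up to factors $\nu^{\mathcal O(\nu)}$. These factors are $n^{o(\nu)}$ because $\nu=\mathcal O(\log n)$. For $f=g+h$, the condition $\nu>p$ means that $\lcm(1,\dots,p)$ divides $n$. By the prime number theorem this modulus is $e^{(1+o(1))p}$. Thus $\nu\le(1+o(1))\log N$ for all $n\le N$. Equality holds for some $n\in[N/2,N]$, namely the largest multiple of the largest modulus not exceeding $N$.
\end{proof}

\subsection{Perturbation of parameters}

Consider $f=g+\epsilon h$ with $0<|\epsilon|\le1$. If the library contains the operators of $h$ at time $\epsilon\tau$, as in \cite{tall}, then the results apply with $f_2=\epsilon h$ and $\nn=(n,n)$. It is more economical to sample $g$ and $h$ once, at time $\tau$, and to use that library for many values of $\epsilon$. Then $\nn=(n,\epsilon n)$, and Definition~\ref{def:nu} gives the optimal exponent whenever $\epsilon n$ is an integer.

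\begin{corollary}
Let $p,D\ge1$ be fixed, let $T\le T_0$, and suppose that $D\cdot\lcm(1,\dots,p)$ divides $n$. For every nonzero $\epsilon\in\frac1D\ZZ\cap[-1,1]$, the operators of $g+\epsilon h$ at time $T$ are approximated from the same library with error $\mathcal O(\tau^{p+1})$ by a word and $\mathcal O(\tau^{2p+2})$ by a positive rule. Each uses $(1+|\epsilon|)n+o(n)$ applications.
\end{corollary}
\begin{proof}
Both entries of $\nn$ are divisible by $\lcm(1,\dots,p)$. Hence $\nu_\ell\ge\ell^{v+1}>p$ for every prime $\ell$, and Theorem~\ref{thm:cost} applies.
\end{proof}

If $\epsilon n$ is not an integer, then no word has even the correct linear term. The proof of Theorem~\ref{thm:order}, applied to the coefficient of $X_2$, shows that no positive rule has order two in that case.

\section{Examples}

\subsection{Two flow primitives}

\begin{example}
Let $\nn=(1,1)$, which is the setting of \eqref{eq:source}. Here $\nu=2$, so the best possible error of a positive rule is $\mathcal O(\tau^4)$. With $P_i=\PF_i^\tau$, it is attained by
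\[
\PF^\tau=\frac{11}{24}\big(P_1P_2+P_2P_1\big)+\frac1{24}\big(P_1^2P_2^{-1}P_1^{-1}P_2^2+P_2^2P_1^{-1}P_2^{-1}P_1^2\big)+\mathcal O(\tau^4).
\]
To verify this, note that the powers of a single variable have the correct coefficients, and that the rule is symmetric in the two indices. It remains to check $X_1^iX_2X_1^j$ for $i+j\le2$. A letter $a_2^{\pm1}$ contributes $\pm\xi^i(1-\xi)^j/(i!\,j!)$, where $\xi$ is the total exponent of $a_1$ to its left. The four words together put the weights $\frac1{24}(-1,13,13,-1)$ at $\xi=-1,0,1,2$. This quadrature integrates cubics exactly over $[0,1]$. The coefficient is therefore $1/(i+j+1)!$, as required.
\end{example}

\begin{example}
For $f=g+h$ the optimal errors are as follows.
\begin{center}
\begin{tabular}{lccccccc}
\toprule
$n$ & 1 & 2 & 6 & 10 & 12 & 60 & 420\\
\midrule
single product & $\tau^2$ & $\tau^3$ & $\tau^4$ & $\tau^3$ & $\tau^5$ & $\tau^7$ & $\tau^8$\\
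positive rule & $\tau^4$ & $\tau^6$ & $\tau^8$ & $\tau^6$ & $\tau^{10}$ & $\tau^{14}$ & $\tau^{16}$\\
\bottomrule
\end{tabular}
\end{center}
The attainable order is not monotone in $n$. The rotlet computations in \cite{tall} divide the horizon into ten intervals. Twelve intervals would raise the attainable exponent of a positive rule from six to ten.
\end{example}

\subsection{A small perturbation}

\begin{example}
Let $\epsilon=1/n$, so that $\nn=(n,1)$ and $\nu_\ell=\ell+(\ell-1)\val_\ell n$. For $n=2$ one gets $\nu=3$, and the word $a_1a_2a_1$ has the optimal order two. A word of order three exists exactly when $\nu_2\ge4$ and $\nu_3\ge4$, that is, when $12$ divides $n$. In that case there is also a positive rule of order seven.
\end{example}

\section{Conclusion}

When the PF or Koopman operators of primitive flows are known at one sampling time, the accuracy of their products and convex combinations is governed by a single integer $\nu$. Products reach $\tau^\nu$ and convex combinations reach $\tau^{2\nu}$, at asymptotically minimal cost for each fixed order, and neither rate can be improved. The number of sampling intervals should therefore be chosen divisible by as many small integers as possible. The results concern the exact operators. They do not include the projection and sampling errors of a finite-dimensional approximation, and the constants have not been optimized. Short explicit rules for moderate orders, and their behavior when the library is estimated from data, remain to be studied.

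\end{document}
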